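# Complementing ωB- and ωS-automata: tight bounds and removal of alternation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bojańczyk and Colcombet proved that nondeterministic ωB- and ωS-automata complement each other, by a non-elementary construction. They asked for a more efficient construction, and whether alternation adds power to these automata. We extend their theorem to alternating automata and show that alternation can be removed. For each fixed number of counters, our constructions turn n states into 2^{O(n log n)} states, which is optimal for complementation. In general they are doubly exponential in the number of counters. We prove that a doubly exponential blow-up is unavoidable, already for complementing nondeterministic ωS-automata.

## 1. Introduction

### The automata

An *alternating automaton with k ≥ 1 counters* has a finite set Q of states and an initial state. For each state q and letter a it has a formula δ(q,a), built with ∨ and ∧ from atoms (v,q′), where v ∈ {increment, reset, skip}^k and q′ ∈ Q.

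On an infinite word, two players resolve these formulas letter by letter. Eve chooses at ∨ and Adam at ∧. The selected atom gives the counter operations and the next state. Counters start at 0 and are never read. The word is accepted if Eve has a strategy all of whose plays satisfy the acceptance condition. The automaton is *nondeterministic* if only ∨ occurs. In that case we also allow missing transitions, which can be replaced by a rejecting sink.

For a counter c, consider these properties of a play:

- inf(c): c is reset infinitely often.
- fin(c): c is reset finitely often.
- bnd(c): inf(c) holds and the values of c are bounded.
- low(c): for some N, c is infinitely often reset from a value at most N.

An *ωB-automaton* requires bnd(c) for every c. An *ωS-automaton* requires that every counter is reset infinitely often and that its values at resets tend to infinity. Equivalently, it requires that fin(c) ∨ low(c) holds for no c.

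An automaton is *of B-type* if its condition is any positive Boolean combination of the four properties. It is *hierarchical* if incrementing or resetting counter j always resets counters 1,…,j−1.

### Previous results

The main theorem of Bojańczyk and Colcombet [1, Theorem 5.1] says that the complement of the language of a nondeterministic ωB-automaton is recognised by a nondeterministic ωS-automaton, and conversely. Their construction is non-elementary. In [1, Section 6] they suggest that a more efficient one exists. They also ask whether alternation can be removed, expecting a positive answer at least for ωB- and ωS-automata.

Hummel, Skrzypczak and Toruńczyk [2] showed that alternation cannot be removed when the two kinds of condition are mixed: alternating ωBS-automata reach every finite Borel level. Skrzypczak [3] proved separation theorems for the ωB and ωS classes.

The theory of regular cost functions provides duality and alternation-removal theorems over finite words and trees [4,5], and over infinite words [6,7]. It also provides an optimal history-determinisation over finite words [8]. Combined with a Ramsey argument, this theory can be expected to give some elementary bound for the theorem of [1].

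However, alternating cost automata require one bound for all plays, whereas here the bound may depend on the play. For example, let Adam choose a single block of a's to be counted. Then every play is bounded, although there may be no common bound. Chatterjee and Fijalkow [9] related the two quantifier orders for pushdown ωB-games.

I know of no earlier tight bound for the theorem of [1], and of no earlier solution of the alternation question for the ωB and ωS classes.

### New results

**Theorem 1.** Let 𝒜 be an alternating automaton of B-type with n states and k counters. One can construct a nondeterministic ωB-automaton for L(𝒜) and a nondeterministic ωS-automaton for its complement. Each has at most

  (2n)^{ns} states and ns counters, where s = (2k)^{O(k)}.

If 𝒜 is a hierarchical alternating ωB-automaton, one can take s = O(k).

**Corollary 2.** Alternating ωB-automata recognise exactly the ωB-regular languages, and alternating ωS-automata recognise exactly the ωS-regular languages. An alternating automaton of either kind can be made nondeterministic, or complemented into a nondeterministic automaton of the other kind, within the general bound of Theorem 1. Emptiness, universality and inclusion are decidable for these automata.

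**Theorem 3.** The following bounds hold however many counters the complement automaton uses.

(a) For every n there are a nondeterministic ωB-automaton and a nondeterministic ωS-automaton, each with one counter and n+2 states, such that every nondeterministic ωB- or ωS-automaton for the complement has at least n! states.

(b) For all n,r ≥ 1 there is a nondeterministic ωS-automaton with O(nr) states, 6r counters and n+3 letters such that every nondeterministic ωB-automaton for its complement has at least (n·2^r)! states.

Thus complementation costs 2^{Θ(n log n)} states for each fixed k, in both directions, with or without alternation. When k varies, the worst case is doubly exponential.

Two finer questions remain open. There is a gap between 2^{Ω(k)} and 2^{O(k log k)} in the exponent. I also do not determine whether non-hierarchical nondeterministic ωB-automata can be complemented with a single exponential in k.

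The proof reduces the infinite game to games on finite blocks (Sections 2 and 3). It then verifies these games with a Safra-like device that approximates path weights (Sections 4 and 5). The external results used for Theorem 1 are Ramsey's theorem for pairs and positional determinacy of finite parity games [10].

## 2. Normal automata and witnesses

We use *actions* 0,1,…,2k, writing I_j = 2j−1 and R_j = 2j. They stand for incrementing and resetting the j-th hierarchical counter.

The *cost* of a sequence of actions is the supremum, over odd α, of the number of occurrences of α in a factor with no action larger than α. Cost is subadditive under concatenation and invariant under reversal.

A *normal automaton* is an alternating automaton whose atoms are triples (α,π,q′), where α is an action and π ∈ {1,…,d} is a priority, with d ≥ 2. Eve wins a play if its cost is finite and the largest priority seen infinitely often is even. We require:

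(N) If a segment of a play leads from a state back to that state and its largest priority is even, then its largest action is even.

**Theorem 4.** For a normal automaton with n states, one can construct a nondeterministic ωB-automaton for its language and a nondeterministic ωS-automaton for the complement. Each has (nd)^{O(ndk)} states and O(ndk) counters.

The proof is completed in Section 6. Fix a normal automaton and an odd number ★ > d.

A *block* is a nonempty finite word. Consider a play on a block that ends in q and has largest priority π. For an integer K, its *K-outcome* is (q,π) if its cost is at most K, and (q,★) otherwise. Let O = Q × {1,…,d,★}.

A *certificate* belongs to one of the players and consists of the following data.

- A set of *colours* C = {0,…,|C|−1}, with |C| ≤ n(d+2)+2. Some colours, including the largest, are called *stable*. Write c⁺ for the least stable colour that is at least c.
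- A map χ: O → C with χ(q,★) = χ(q,π)⁺ for all q and all π ≤ d.
- A set P ⊆ Q and a map λ: P → C.

For p ∈ P, put

  Z_p = {o : χ(o) ≤ λ(p)} if the owner is Eve,
  Z_p = {o : χ(o) ≥ λ(p)} if the owner is Adam.

Draw an edge of priority π from p to q for each (q,π) ∈ Z_p. We require that all edges end in P. We also require that the largest priority on every cycle is even if the owner is Eve, and odd if the owner is Adam. There are (nd)^{O(nd)} certificates, and they can be enumerated.

A block is *K-good* if, from each p ∈ P, the owner can force the K-outcome into Z_p. For Eve this property is preserved when K increases, and for Adam when K decreases.

A *witness* for a player on a word w consists of a certificate of that player, a factorisation w = v u₀u₁⋯, and integers K_i such that:

- the player can force the state after v to lie in P;
- each block u_i is K_i-good;
- for Eve, the K_i are bounded above, and for Adam, they tend to infinity.

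Absorbing finitely many blocks into v gives another witness.

**Proposition 5.** Every word has a witness for one of the players, and a player with a witness wins. More precisely, with a witness Adam can ensure that either the largest priority seen infinitely often is odd, or the cost on u_i exceeds K_i for infinitely many i.

*Proof.* **A witness gives a win.** The owner forces P and then plays block by block. The outcomes form a path in the graph of the certificate.

For Adam, either ★ occurs infinitely often or the largest recurring priority of the play is odd. This is the claimed statement.

For Eve, ★ lies on no cycle and so occurs finitely often. The parity condition follows. After the last ★, every block has cost at most M = max K_i. In this part of the play, consider a factor with no action above an odd action α.

At most n of the blocks lying wholly in this factor contain α. Otherwise two such blocks start in the same state. The segment between their starts is a closed walk in the graph of the certificate, so its largest priority is even. Its largest action is α, contradicting (N). Hence this part of the play has cost at most (n+2)M, and the whole cost is finite.

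**Choosing the blocks.** Call X ⊆ O *admissible* if (q,★) ∈ X implies (q,π) ∈ X for all π. For admissible X and positions s < t, let θ_{s,t}(p,X) ∈ ℕ ∪ {∞} be the least K ≥ 0 such that Eve, starting in p on w[s,t), can force the K-outcome into X.

Fix (p,X). For K = 0,1,… in turn, use Ramsey's theorem to thin the set of positions until the truth of θ_{s,t}(p,X) ≤ K is constant. Stop if it is true. If this never happens, take a diagonal subsequence. Repeat this for all of the finitely many pairs (p,X).

We obtain w = v u₀u₁⋯, a constant M, and nonnegative integers K_i → ∞, such that each pair is of one of two kinds. Either its value θ is at most M on every u_i, and we call it *cheap*, or its value on u_i exceeds K_i for every i.

Consider the following finite parity game. At p, Eve chooses an admissible X with (p,X) cheap; the choice X = O is always available. Adam chooses (q,π) ∈ X. Priority π is emitted, and play continues from q.

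The two winning regions partition Q. The game on v is finite, so one player can force the state after v into that player's own region. Call this region P. A positional winning strategy of this player defines a graph G on P, whose edges are the possible outcomes of one round. All cycles of G have that player's parity.

**Progress measures.** We use the standard construction [10,11]. Suppose all cycles of G are even. For odd j, let μ_j(p) be the largest number of edges of priority j on a path from p with no priority above j. These numbers are finite. List them by decreasing j to form a vector μ(p), and order vectors lexicographically.

Obtain μ(q,π) from μ(q) by setting the coordinates below π to zero and adding 1 to coordinate π, if there is such a coordinate. Every edge of G from p to q with priority π satisfies

  μ(q,π) ≤ μ(p).  (1)

Conversely, any graph whose edges satisfy (1) has only even cycles. On a cycle with odd maximum π, the vector of coordinates ≥ π would never increase and would decrease at least once. The same statements hold with the parities exchanged.

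**Eve's certificate.** Put λ(p) = μ(p). For q ∈ P and π ≤ d, put

  χ(q,π) = μ(q,π),  χ(q,★) = (μ_★(q),∞,…,∞).

The colours are these vectors in lexicographic order, together with a new largest colour, which is assigned to all outcomes with q ∉ P. The stable colours are this largest colour and the χ(q,★).

Then Z_p consists exactly of the outcomes with q ∈ P that satisfy (1). It contains the cheap set that Eve's strategy chooses at p. So every u_i is M-good.

**Adam's certificate.** Use the measure with even coordinates and reverse the order of vectors. Put λ(p) = μ(p), and χ(q,π) = μ(q,π) for q ∈ P and all π, including ★. Thus χ(q,★) is the zero vector, which is the largest colour. Outcomes with q ∉ P receive a new smallest colour. Only the smallest and the largest colours are stable.

Again Z_p consists of the outcomes with q ∈ P that satisfy (1). The set O∖Z_p is admissible. It is not cheap at p, since otherwise Adam's strategy would answer it with an outcome outside Z_p. So on u_i Eve cannot force the K_i-outcome into O∖Z_p. Finite games are determined, so u_i is K_i-good for Adam. ∎

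## 3. Reduction to normal automata

**Proposition 6.** A B-type automaton 𝒜 with n states and k counters is equivalent to a normal automaton with n(2k)^{O(k)} states, O(k) priorities and actions 0,…,2k. Moreover, the acceptance game of 𝒜 is determined on every word.

*Proof.* We add three components to the state. The last two are latest appearance records in the sense of Gurevich and Harrington [12]; for their use with counters, see [8].

**Declarations.** The first component is a set Z of counters that Eve has declared large, initially empty. Increments of counters in Z are *muted*. A reset of c is *large* if c ∈ Z and *small* otherwise. After each transition, the counters just reset leave Z, and then Eve may add any counters to Z.

**Actions.** The second component is a list of the counters. At a transition, let j be the last position whose counter is reset or has an unmuted increment. Output R_j or I_j accordingly, or 0 if there is no such position. Then move the reset counters to the front.

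In a factor with no output above I_j, position j holds a fixed counter. This counter is not reset, and it has an unmuted increment at every I_j. Therefore:

(i) The cost of a segment is at most the largest number of unmuted increments of one counter in a part of that segment where the counter is not reset.

Conversely, suppose the cost is N, and consider a factor in which c is not reset. The position of c never decreases, and it increases whenever a counter behind c is reset. So the factor splits into at most k pieces, separated by single transitions, in which c has a fixed position j and no counter at a position ≥ j is reset.

In such a piece all outputs ≥ I_j are odd. By induction on the number of odd actions, there are fewer than (N+1)^k of these outputs. Each unmuted increment of c produces one. Therefore:

(ii) If the cost is finite, the number of unmuted increments between resets is bounded.

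**Priorities.** Let φ be the acceptance condition of 𝒜. Form φ′ by two replacements:

- low(c) becomes "c has infinitely many small resets";
- bnd(c) becomes "c has infinitely many small resets and finitely many large ones".

Let Ω say that φ′ holds and that the largest action seen infinitely often is even. This condition depends only on which of 4k+1 events recur: the actions, and the small and large resets.

The third component is a list of these events. If j is the last position of an event that occurs now, emit priority 2j when the set of the first j events satisfies Ω, and 2j−1 otherwise. Then move the events that occurred to the front. The recurring events eventually form an initial part of the list, whose last position is hit infinitely often. So the parity condition is equivalent to Ω. Applying this to a cycle repeated forever gives (N).

**Correctness.** Apply Proposition 5 to the normal automaton.

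Suppose Eve has a witness, so that she wins. Before a small reset of c, no increment of c has been muted since its previous reset. By (ii), the true values at small resets are therefore bounded along each of her winning plays. Each true atom of φ′ thus implies the corresponding atom of φ. Since φ is positive, Eve wins in 𝒜.

Suppose Adam has a witness. Choose a nondecreasing function g: ℕ → ℕ∖{0} that tends to infinity so slowly that, for all large i, g ≤ K_i up to the end of u_i. In 𝒜, Adam follows the strategy of Proposition 5. He imagines that Eve declares c as soon as its true value reaches g(s), where s is the time of its last reset, or 0 if there was none.

By (i), the cost on u_i is at most K_i for all large i. Hence Ω fails. The largest recurring action is nevertheless even. Otherwise some counter would have infinitely many unmuted increments after its last reset, which the imagined declarations prevent. So φ′ fails.

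A reset is now small exactly when the true value is below g(s). Since g tends to infinity, each true atom of φ implies the corresponding atom of φ′. Hence φ fails too, and Adam wins in 𝒜. ∎

## 4. Measuring paths with few counters

A *machine* is a nondeterministic automaton on finite words with counters, initially zero. On each letter it performs a bounded sequence of operations: increment, reset, or *check*. A check records the current value and then resets the counter.

The machines of this section read a finite layered graph, one layer at a time. Each layer has at most m vertices. Edges lead from one layer to the next and have weight 0 or 1. Some vertices are marked as sources or targets.

**Lemma 7.** For each m there are machines Small and Large, with (2m)^{O(m)} states and O(m) counters, and a function F such that the following hold for all K ≥ 2.

(a) If Small has an accepting run whose counters stay at most K, then every path has weight at most F(K). If every path has weight less than K−1, such a run exists.

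(b) If Large has an accepting run whose checked values are all at least K, then every source-to-target path has weight at least K−1. If every source-to-target path has weight greater than F(K), such a run exists.

The structure below is inspired by Safra's trees [13], named by age as in [14], and by their use with counters in [8]. Its jump rule lets a linear order on registers stand in for their numerical order.

### Walls and registers

A configuration consists of vertically ordered *walls*, which separate *cells*, and r *registers*, each placed in a cell. The walls are also ordered by age. The top wall is the *ceiling*; it is permanent and is the oldest wall. Every other wall has a counter. A constant register **0** stays in the bottom cell, and a constant register **∞** stays above the ceiling. Initially the ceiling is the only wall.

There are two instructions, for a non-constant register x.

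- *Copy y to x:* put x in the cell of y.
- *Increment x:* if x is below the ceiling, create a youngest wall, with counter 0, at the top of the cell of x. Move x alone into the new cell just above this wall.

There are three maintenance steps at a wall g other than the ceiling. Let u be the next wall above g.

- *Drop.* Allowed if u is older than g and the cell between them is empty. Delete g.
- *Tick.* Allowed if u is younger than g and the cell between them is empty. Delete all walls strictly between g and the first older wall above g. Increment the counter of g.
- *Jump.* Allowed if u is older than g. Check the counter of g, move the registers between g and u to the cell just above u, and delete g.

Deleting a wall merges its two cells. Every maintenance step at g also resets the counters of all walls younger than g.

After each instruction we perform maintenance steps, ending with no empty cell. This is possible because an empty cell always permits a drop or a tick, and each step deletes a wall. So there are never more than r walls.

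The *rank* of a wall is the number of older walls. Whenever the rank of a wall changes, its counter is reset. We can therefore use r physical counters, indexed by rank. The rest of the configuration takes r^{O(r)} values.

The *K-policy* jumps at g immediately after a tick brings its counter to K, and at no other time. Under this policy, all counters stay at most K and all checked values equal K.

A *thread* follows one register at a time and may switch registers between steps. It never follows a register while a copy overwrites it. A thread is *rising* if every switch goes to the same or a higher cell, and *falling* if every switch goes to the same or a lower cell. Its *weight* is the number of increment instructions applied to the register being followed.

**Claim A.** If all counters stay at most K, every rising thread that ends below the ceiling has weight at most some F(K) depending only on K and r.

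*Proof.* Such a thread is always below the ceiling. Give a wall z of rank ρ ≥ 1 the tuple

  τ(z) = (−ρ, c₁,…,c_ρ),

where c_i is the counter of rank i. Order the finitely many possible tuples lexicographically and identify them with 0,…,D−1. Older walls have larger τ. During the life of z, the number τ(z) never decreases, and it increases when z ticks.

A wall *supports* a cell if it is below that cell and all walls between them are younger than it. Let Φ be the sum of 2^{τ(z)} over the walls z that support the thread's cell. Then 0 ≤ Φ < 2^D. We examine the possible changes.

- Moving up past a wall u gains u as a support and loses only younger supports. Their terms sum to less than 2^{τ(u)}, so Φ increases.
- Creating a wall removes no support. The incremented register gains one.
- A drop removes no support of any register.
- A tick at g removes supports only from registers supported by g, and these supports are younger than g. The term of g at least doubles, which outweighs the loss.
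- A jump is an upward move followed by a drop.

So Φ never decreases, and it increases with each unit of weight. Take F(K) = 2^D. ∎

**Claim B.** If all checked values are at least K, every falling thread that starts in the bottom cell and ends above the ceiling has weight at least K−1.

*Proof.* Count switches as steps. We prove the following statement by induction on t−s.

> Let the wall u exist throughout [s,t]. Suppose the thread is below u at time s and above u at time t. Suppose also that at time s either the thread is in the bottom cell, or all walls younger than u have counter 0. Then the thread has weight at least K−1 in [s,t].

We may assume that t is the first time after s at which the thread is above u. A falling thread can pass an existing wall upwards only by a jump. So the last step is a jump at a wall g younger than u, and at time t−1 the thread lies between g and u.

The counter of g is then at least K. Let s₁ < ⋯ < s_K be the times just after its last K ticks. This counter is not reset during [s₁,t−1], so no wall older than g is deleted in that period. Hence u is the first older wall above g throughout the period.

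If s₁ ≤ s, then g has a positive counter at time s. The thread must therefore be in the bottom cell at time s, and induction applies to g on [s,t−1].

Assume s < s₁. At each time s_i, all walls younger than g have counter 0. If the thread is below g at some s_i, induction applies to g on [s_i,t−1]. We may thus assume that at every s_i the thread is between g and u. At those times there is no wall between g and u.

Fix i < K. Just before the next tick of g, the thread is above g and the cell just above g is empty. So there is a first time t′ ∈ (s_i,s_{i+1}) at which the thread is above some wall z lying strictly between g and u.

Suppose z already existed at time t′−1. It was created after s_i, and just after its creation it was the youngest wall and the thread was below it. Induction applies to z.

Otherwise z was created in the step leading to t′. The incremented register must be the followed one. Any other register between z and u was already above another wall between g and u, which the choice of t′ excludes.

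Thus either induction applies, or each of the K−1 intervals (s_i,s_{i+1}) contributes to the weight. ∎

*Proof of Lemma 7.* Use registers for the vertices of two consecutive layers, one temporary register and the two constants, so r = 2m+3. Jumps are chosen nondeterministically.

Small computes the register of a vertex y as follows. It first copies **0** to y. For each edge from x to y, it copies x to the temporary register, increments it if the edge has weight 1, and copies it to y if it lies in a higher cell than y. It rejects if the finished register y is above the ceiling.

Large initialises y with **0** if y is a source and with **∞** otherwise. It proceeds in the same way but keeps the lower cell. It rejects if the finished register of a target is below the ceiling.

In Small, every path gives a rising thread of the same weight. In Large, every path from a source gives a falling thread of the same weight that starts in the bottom cell. In both cases, when y is overwritten the thread passes through the temporary register. Claims A and B now give the first assertions of (a) and (b).

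For the second assertions, use the K-policy. Tracing a register back through the copies gives a thread that is both rising and falling. If Small rejects, this thread starts at **0** and describes a path, whose weight is at least K−1 by Claim B. If Large rejects, the thread ends below the ceiling and so cannot start at **∞**. It therefore describes a source-to-target path, whose weight is at most F(K) by Claim A. ∎

## 5. Checking one block

Fix a normal automaton and a certificate. The game on a block u has vertices (t,q,π), where 0 ≤ t ≤ |u| and π is the largest priority so far. For t < |u|, the formula at (t,q,π) is δ(q,u[t]). Its atom (α,π′,q′) is read as an edge with action α to (t+1,q′,max(π,π′)).

The vertices (0,p,1) are *start* vertices, and those with t = |u| are *terminal*. Each layer has nd vertices.

A *labelling* gives each vertex x a colour col(x), equal to χ(q,π) at a terminal vertex (|u|,q,π). It also selects some outgoing edges at each non-terminal vertex.

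### Eve's labellings

In an *Eve-labelling*, the selected edges satisfy the formula at each vertex, and col(x) ≥ col(y) for each selected edge x → y. Eve can thus keep the play on selected edges.

Consider selected paths of constant, non-stable colour whose actions are all at most I_j. The *height* of the labelling is the largest number of occurrences of I_j on such a path, over all j.

### Adam's labellings

In an *Adam-labelling*, the selected edges satisfy the dual formula at each vertex, so Adam can keep the play on them. Each selected edge x → y, with action α, also carries two numbers

  β ∈ {0,…,2k+1} and γ ∈ {0,…,k+1}.

Informally, we count backwards along the play with k digits, using the colour as digit k+1. Then β is the action after carries, and γ is the highest digit that is lowered afterwards.

Formally, β = α if α is even, and β is odd and at least α if α is odd. The *raised colour* of the edge is col(y)+1 if β = I_{k+1} and col(y) is not stable. Otherwise it is col(y). We require that col(x) equals the raised colour if γ ≤ k, and is smaller than it if γ = k+1.

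Take a selected path ending at a terminal vertex. Number its edges **backwards** as 1,2,…, and put β₀ = R_k and γ₀ = 0. For 1 ≤ j ≤ k, a *j-window* is a pair of indices a < b such that:

- β_a > I_j and α_b ≤ I_j < β_b;
- β_s ≤ I_j for a < s < b;
- γ_s ≤ j for a ≤ s < b.

A *step* of the window is an index s with a < s < b and β_s = I_j. Let s′ be the preceding step, or a if there is none. The step s is *clean* if γ_i < j for all s′ ≤ i < s. The *weight* of the window is its number of clean steps.

**Lemma 8.** In (a) and (b), consider any selected path from a start vertex x to a terminal vertex.

(a) In an Eve-labelling of height at most W, the |C|(W+1)-outcome o of the path satisfies χ(o) ≤ col(x).

(b) In an Adam-labelling whose windows all have weight at least W ≥ 0, the (W−1)-outcome o of the path satisfies χ(o) ≥ col(x).

(c) For every N ≥ 2 there are an Eve-labelling of height at most N^k and an Adam-labelling with all window weights at least N−1 that have the same colours.

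*Proof.* In (a) and (b), let c be the terminal colour. Then χ(o) is c if the cost is within the threshold, and c⁺ otherwise.

(a) We have c ≤ col(x). If the path meets a stable colour, then also c⁺ ≤ col(x). Otherwise it splits into at most |C| pieces of constant non-stable colour, joined by single edges. Its cost is then at most |C|(W+1).

(b) Read backwards, the colour increases by at most one per edge, and never from a stable colour. So col(x) ≤ c⁺. It remains to show that col(x) > c forces cost at least W.

First we find a window. Let b be the first edge, in the backward numbering, whose raised colour exceeds c. The colour just before b is c, and α_b ≤ I_k < β_b. Let a < b be the last index with β_a > I_k. The edges strictly between a and b do not raise the colour, and all raised colours before b are at most c. So for each edge s with a ≤ s < b, both the raised colour and the resulting colour equal c. Hence γ_s ≤ k, and (a,b) is a k-window.

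Next we show, by induction on j, that a path containing a j-window has cost at least W. All actions strictly inside the window are at most I_j. If every clean step has α_s = I_j, we are done. This is always the case for j = 1.

Otherwise some clean step s has α_s ≤ I_{j−1} < β_s. Let a′ < s be the last index with β_{a′} > I_{j−1}. Then a′ ≥ s′, so cleanness gives γ_i ≤ j−1 for a′ ≤ i < s. Thus (a′,s) is a (j−1)-window, and induction applies.

(c) Order C × {0,…,N−1}^k lexicographically, as for hierarchical cost games [5]. Write its elements as (z_{k+1},z_k,…,z₁), where z_{k+1} is the colour. The actions operate as follows.

- Action 0 does nothing, and R_j sets digits 1,…,j to zero.
- I_j sets digits 1,…,j−1 to zero and adds 1 to digit j, with carries in base N. A carry out of digit k raises the colour by one, unless that colour is stable, in which case the carry is discarded.

Define val by backward induction. A terminal vertex has its prescribed colour and zero digits. At any other vertex x, give each edge x → y with action α the value α(val(y)). Obtain val(x) by evaluating the formula with ∨ as minimum and ∧ as maximum. Let col(x) be the colour of val(x).

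For Eve, select the edges with α(val(y)) ≤ val(x). They satisfy the formula, and col(x) ≥ col(y). Read backwards a selected path of constant non-stable colour whose actions are at most I_j. The number formed by digits k,…,j never decreases, and it increases at every I_j. So the height is at most N^k.

For Adam, select the edges with α(val(y)) ≥ val(x). They satisfy the dual formula. For odd α, put β = I_i, where i is the digit at which the addition stops; take i = k+1 if it carries out of digit k. Let γ be the highest digit in which val(x) differs from α(val(y)), or 0 if they are equal. This is an Adam-labelling.

In a j-window (a,b), digit j is 0 just after action a, and it is N−1 just before action b. In between, it increases by one at each step, decreases by at least one whenever γ = j, and is otherwise unchanged. Each step that is not clean can be charged to a separate decrease. So at least N−1 steps are clean. ∎

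**Proposition 9.** For each certificate there is a machine on blocks, with (nd)^{O(ndk)} states and O(ndk) counters, such that for every K ≥ 2 there is K′ with the following properties.

- *For Eve's certificates:* an accepting run with counters at most K implies that the block is K′-good. Every K-good block has an accepting run with counters at most K′.
- *For Adam's certificates:* an accepting run with checked values at least K′ implies that the block is K-good. Every K′-good block has an accepting run with checked values at least K.

For Adam's certificates, moreover, every accepted block is (−1)-good.

*Proof.* The machine guesses a labelling for the owner, layer by layer. For all p ∈ P it requires col(0,p,1) ≤ λ(p) in Eve's case and col(0,p,1) ≥ λ(p) in Adam's case. It stores the colours of the current layer. Selected edges and their annotations are guessed and used within a single transition.

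For Eve, it runs k copies of Small. Copy j reads the selected edges that have action at most I_j and join vertices of equal non-stable colour. The edges with action I_j have weight 1. The largest path weight in these k graphs is the height of the labelling.

For Adam, it runs k copies of Large. For copy j, add to each vertex a bit that records, in the backward direction, whether γ = j has occurred since the last step. Define a graph as follows.

- Keep the selected edges with β ≤ I_j and γ ≤ j, updating the bit along them. Give weight 1 to clean steps.
- Mark where a window can begin. These are the terminal vertices, with the bit unset, and the tails of selected edges with β > I_j and γ ≤ j, with the bit set exactly when γ = j.
- Mark where a window can end. These are the heads of selected edges with α ≤ I_j < β, with either bit.

Since the machine reads forwards, window ends are the sources and window beginnings are the targets. The marks of the current layer are guessed, stored and verified. This graph has width 2nd. Its source-to-target paths correspond to the j-windows, with the same weights.

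The size bounds follow from Lemma 7. The implications from runs to goodness follow from Lemma 7 and Lemma 8(a,b). The last assertion is Lemma 8(b) with W = 0.

For the converse implications, use the two labellings of Lemma 8(c).

Suppose the block is K-good for Eve, and take N = K+2. Play her strategy from p against Adam's selected edges. By Lemma 8(b), the resulting K-outcome o satisfies col(0,p,1) ≤ χ(o) ≤ λ(p). So the Eve-labelling meets the requirement at the start vertices. By Lemma 7(a), it is accepted with counters at most N^k+2.

For Adam, take N = F(K)+2 and suppose the block is |C|(N^k+1)-good. Play his strategy against Eve's selected edges. By Lemma 8(a), the resulting outcome o satisfies λ(p) ≤ χ(o) ≤ col(0,p,1). So the Adam-labelling meets the requirement at the start vertices. Its windows have weight greater than F(K), so by Lemma 7(b) it is accepted with checked values at least K. ∎

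## 6. Proofs of the upper bounds

*Proof of Theorem 4.* For each player we build an automaton that guesses a witness.

On the prefix v, it guesses sets of states, beginning with the singleton of the initial state. It verifies that from each state of one set the player can force the next state into the next set. It then guesses a certificate whose set P contains the current set. Finally it guesses a division into blocks and runs the machine of Proposition 9 on each block, resetting all counters at block ends.

By Proposition 9, Eve has a witness exactly when her automaton has a run with infinitely many accepted blocks and bounded counters. Adam has a witness exactly when his automaton has a run with infinitely many accepted blocks in which the checked values tend to infinity, or only finitely many checks occur. By Proposition 5, these two conditions define the language and its complement.

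It remains to put the automata into the syntax of Section 1. Let ℓ bound the number of operations per letter. To *compress* the operations on one counter during one letter, replace them by a reset if they include a reset or a check, by an increment if they consist of at least one increment, and by skip otherwise.

*The ωB-automaton.* Compress all operations. This does not increase the supremum of the counter values, and a new bound V gives an old bound ℓ(V+2). Add one counter that is never incremented and is reset exactly at block ends. It forces infinitely many blocks.

*The ωS-automaton.* At the start, and after each reset or check of a counter, guess whether its next reset is a check, and verify this guess later. If it is not a check, suppress that reset and the increments before it. All remaining resets are now checks.

Forbid two checks of one counter within one letter. This loses no word: by absorbing blocks into v, we may assume that all checked values exceed ℓ. Then compress. An old checked value V and its new value V′ satisfy V′ ≤ V ≤ ℓ(V′+2), so convergence to infinity is unaffected.

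Add a counter z that is nondeterministically incremented or reset at each block end, and is otherwise untouched. It can satisfy the ωS condition exactly when there are infinitely many blocks. Finally, allow any other counter to be *retired* at a block end. A retired counter may no longer be checked by the simulated machine, and instead copies the operations of z. This handles counters that are checked only finitely often.

These changes add one counter and multiply the number of states by 2^{O(ndk)}. ∎

*Proof of Theorem 1.* Combine Proposition 6 and Theorem 4.

A hierarchical ωB-automaton needs no reduction. Its counter operations are already actions, and its counters are bounded exactly when the cost is finite. Give R_k priority 2 and every other action priority 1. This yields an equivalent normal automaton with d = 2. ∎

*Proof of Corollary 2.* An alternating ωB-automaton is of B-type. Given an alternating ωS-automaton, exchange ∨ and ∧ and use the condition ⋁_c (fin(c) ∨ low(c)). The result is of B-type. By the determinacy in Proposition 6, it recognises the complement. Theorem 1 now gives all four translations.

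The decision problems reduce to emptiness of intersections of nondeterministic ωBS-automata. These automata are effectively closed under intersection and have decidable emptiness [1]. ∎

## 7. Lower bounds

We adapt Michel's argument for Büchi automata, as presented by Löding [15].

Let J be a finite set whose elements x have code words [x]. For an ordering σ = x₁,…,x_m of J, put w_σ = [x₁]⋯[x_m]#. Call an infinite word *mixed* if it contains infinitely many occurrences of both w_σ and w_τ, for some σ ≠ τ.

**Lemma 10.** A nondeterministic ωB- or ωS-automaton that accepts every w_σ^ω and no mixed word has at least |J|! states.

*Proof.* Fix an accepting run on each w_σ^ω. We choose a state q_σ that occurs infinitely often at boundaries between copies of w_σ, and show that these states are distinct.

In the ωB case, any such state has a loop that reads a positive power of w_σ and resets every counter. If q_σ = q_τ, alternating the two loops gives an accepting run on a mixed word.

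In the ωS case, the distances between successive resets of each counter tend to infinity. So the run has arbitrarily late and arbitrarily long stretches without any reset. We can therefore choose q_σ with a reset-free loop that reads a positive power of w_σ. If q_σ = q_τ, insert the loop for τ at infinitely many boundary visits to q_σ in the run for σ. The values at resets can only increase, so a mixed word is accepted. ∎

A *chain* in a word is an infinite sequence of disjoint occurrences, from left to right, of factors

  [x₀][x₁], [x₁][x₂], [x₂][x₃], …

For the codes used below, w_σ^ω has no chain, since the x_i would increase forever in the order σ.

Every mixed word has a chain. Indeed, some x precedes some y in σ and follows it in τ. We can pass from x to y using consecutive pairs of σ, return using consecutive pairs of τ, and repeat. The gaps between the chosen occurrences can be as long as we like.

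By Lemma 10, it suffices to build automata that accept every mixed word and accept only words with a chain.

*Proof of Theorem 3(a).* Take J = {1,…,n} and [x] = x. The automaton has an initial state and states 0,1,…,n. On any letter, the initial state may move to any x ∈ J. Each state x ∈ J loops on all letters and may move to 0 on the letter x. State 0 moves to y on the letter y ∈ J.

On entering 0, the ωB version resets its counter, and the ωS version either increments or resets it. No other transition touches the counter. Both versions accept exactly when some run visits 0 infinitely often. Such a run gives a chain, and every mixed word has such a run. ∎

*Proof of Theorem 3(b).* Take J = {1,…,n} × {0,1}^r and [(i,z)] = a_i z, over the alphabet {a₁,…,a_n,0,1,#}. The automaton stores i in its state and z in its counters.

It has three banks A₀, A₁ and D. Each bank has 2r counters c_{j,b}, for 1 ≤ j ≤ r and b ∈ {0,1}. We use three procedures.

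- *Load* a word z into some banks. For j = 1,…,r in turn, guess z_j and increment c_{j,z_j} in those banks during any positive number of input letters.
- *Test* a bank. Read r input bits, resetting c_{j,b} when the j-th bit is b.
- *Clear* a bank. Increment all its counters during any number of letters, and then reset them all.

Initially the automaton guesses i and loads A₀. It then performs rounds, with e alternating between 0 and 1, starting from 0:

1. Load one word simultaneously into D and A_{1−e}.
2. Skip any number of letters.
3. Read a_i and test A_e. Immediately afterwards read some a_{i′}, replace i by i′, and test D.
4. Clear A_e and D.

This needs O(nr) states and 6r counters.

An accepting run performs infinitely many rounds, and eventually never resets a counter from the value 0. When the test of a bank begins, its nonzero counters are exactly those of the loaded word. So all sufficiently late tests read precisely the loaded words. The second code word of one round then equals the first code word of the next, and the input has a chain.

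Conversely, in a mixed word choose a chain whose gaps are long enough and tend to infinity. Follow it, letting the durations of all loading and clearing loops tend to infinity. Every counter is reset infinitely often, with values tending to infinity, so the word is accepted.

Lemma 10, applied to an automaton for the complement, gives the bound (n·2^r)!. ∎
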